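\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.1cm}
\begin{center}
{\Large\bf Optimal spectral moments of two-point correlators\\[7pt]
with unknown anomalous dimensions}
\end{center}
\vspace{0.5cm}
\begin{abstract}\noindent
We determine how accurately the QCD scale $\Lambda$ can be extracted from a
spectral density given on a finite interval $[0,s_0]$, and we construct weight
functions that reach this accuracy at large $s_0$. The input is positivity
together with a bound expressing that the Borel transformed, renormalization
group improved operator product expansion converges for $M^2>1/b$. Apart from
the lowest operator dimension $\Delta$, we need no values for condensates or
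anomalous dimensions and no model of duality violations. Under these conditions
a fixed set of polynomial moments leaves an uncertainty in $\ln\Lambda^2$ with
decay exponent at most $\Delta/2$. For exact data the optimal moment has the
error $\exp(-2\sqrt{\Delta bs_0/e})$ times an explicit power of $s_0$. If the
perturbation series is truncated, the optimal error is a power of $1/s_0$
instead of a power of $1/\ln s_0$. For data of precision $s_0^{-\alpha}$ we
obtain the optimal exponent in closed form. It equals $\alpha$ up to
$\alpha=\pi\Delta/4$. Each of these results is matched by a lower bound that
holds for every method of analysis.
\end{abstract}

\newpage

\section{Introduction}
Hadronic $\tau$ decays and $e^+e^-$ annihilation give access to the spectral
density $\rho(s)$ of a two-point correlator on an interval $[0,s_0]$. The strong
coupling is obtained by comparing weighted integrals of $\rho(s)$ with the
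operator product expansion (OPE)~\cite{BNP,LDP}. The weight function decides how
much the result suffers from unknown perturbative orders, power corrections,
violations of duality and experimental errors.

Groote, K\"orner and Pivovarov~\cite{GKP} studied this choice for the weights
$(1-s/s_0)^k(s/s_0)^l$. From the structure of the perturbation series and from
model spectra they concluded that large $l$ is favoured and large $k$ is not.
Their discussion of power corrections neglects anomalous dimensions. In their
model with infinitely many narrow resonances neither type of moment turned out
to be perturbative. They left open how the theoretical error should be balanced
against the experimental one.

Much has been learned since. The Adler function is known to order
$\alpha_s^4$~\cite{BCK}. Polynomial weights have been classified by their
perturbative behaviour~\cite{BBJ}, and the leading renormalon can be
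subtracted~\cite{BBHJ}. Duality violations have been related to singularities of
the Laplace transform of the spectrum~\cite{Shifman,CGP,hyper}, and their size
has been bounded from below by functional analysis~\cite{CapGP}. Present
determinations of $\alpha_s$ either use pinched weights and truncate the
OPE~\cite{PRS}, or use weights of low degree and fit a model for the duality
violations~\cite{Boito}. It is also known that logarithms in the Wilson
coefficients let an operator contribute to moments from which it would otherwise
drop out~\cite{PRS}. These studies compare given weights with each other. To our
knowledge, the best accuracy attainable with running Wilson coefficients has not
been determined.

The purpose of the present paper is to find this accuracy and weight functions
that attain it. We allow all weights, including those that change sign and
depend on $s_0$, and our lower bounds cover nonlinear fits as well. The results
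are Eq.~(\ref{res1}) for exact data, Eq.~(\ref{res2}) for a truncated
perturbation series, and Eq.~(\ref{res3}) for data of finite precision. They are
derived from one hypothesis on the OPE, stated in Eq.~(\ref{hyp}).

The tools are classical. Exponential factors that suppress the unknown part of a
contour go back to Carleman~\cite{Carleman} and have long been used in particle
physics~\cite{Ciulli}. Bounding every method by a pair of indistinguishable
inputs is standard in optimal recovery~\cite{MR}. Root-exponential rates and the
placement of zeros according to a potential are familiar from rational
approximation~\cite{Newman,ST}. What we add is the solution of the extremal
problems posed by spectral moments.

Sec.~2 states the assumptions. Sec.~3 shows the limits of polynomial weights.
Power corrections and duality violations are treated in Sec.~4, the truncation
of the perturbation series in Sec.~5, and experimental errors in Sec.~6. We
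conclude in Sec.~7.

\section{Setting the stage: admissible spectra}
We work in the massless theory and normalize $\rho(s)$ to unity in the parton
model. The spectrum is a nonnegative measure, so narrow resonances and the pion
pole are allowed. The OPE is used in the Borel transformed form of
Ref.~\cite{SVZ},
\begin{equation}\label{gdef}
g=\sigma\int_0^\infty\rho(s)e^{-\sigma s}ds,\qquad\sigma=1/M^2,\qquad
\re\sigma>0.
\end{equation}
With a fixed scale $b$ we define
\begin{equation}
L=\ln(b/\sigma),\qquad t=\ln(b\Lambda^2).
\end{equation}
The parameter $t$ is to be determined. It is taken from a fixed compact interval
$I$.

The perturbative part of $g$ is written as an integral over the variable
conjugate to $L$ (see e.g.\ Ref.~\cite{Beneke}),
\begin{equation}\label{gpt}
g_t=1+\int_0^V\cB(v)e^{-v(L-t)}dv,\qquad\cB(0)=1/\beta_0>0.
\end{equation}
Here $\cB$ is a given real continuous function that vanishes for $v\ge V$, and
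$v\cB(v)$ has an integrable second derivative on $(0,\infty)$. This admits the
terms $v\ln v$ caused by running beyond one loop. The cutoff $V$ is a
convention, because the part of the integral at large $v$ is a power correction.
Two integrations by parts give the sensitivity to the coupling,
\begin{equation}\label{ddef}
d_t=\frac{\partial g_t}{\partial t}=\frac1{(L-t)^2}\left(\frac1{\beta_0}
+\int_0^V(v\cB)''e^{-v(L-t)}dv\right).
\end{equation}
The function $d_t$ is entire in $L$. By the Riemann--Lebesgue lemma,
$\beta_0L^2d_t\to1$ as $L\to\infty$ in $\re L\ge0$, uniformly in $t$.

We call the pair $(\rho,t)$ {\em admissible\/} if $\rho\ge0$, if the remainder
$r=g-g_t$ continues analytically to the half-plane $\re L>0$, and if
\begin{equation}\label{hyp}
|r|\le C\,|1+L|^q\,e^{-\delta\re L}\qquad\mbox{for }\re L>0.
\end{equation}
The constants $C$, $q\ge0$ and $\delta=\Delta/2>0$ are fixed.

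Eq.~(\ref{hyp}) expresses the convergence of the renormalization group improved
OPE for $M^2>1/b$. With the one-loop coupling $a(M^2)=1/(\beta_0(L-t))$ and
$t<0$, a bound of this form holds for every series
\begin{equation}
r=\sum_jC_j(bM^2)^{-\Delta_j/2}\left(\frac{a(M^2)}{a(1/b)}\right)^{\gamma_j},
\qquad\Delta_j\ge\Delta,\quad\gamma_j\ge-q,\quad\sum_j|C_j|<\infty.
\end{equation}
It also holds for every integrable change of $\cB(v)$ at $v\ge\delta$. The gluon
condensate corresponds to $\delta=2$, or to a slightly smaller value if $\cB$ is
cut off below the first infrared renormalon. Local duality is not assumed. The
narrow resonance model of Ref.~\cite{GKP}, for instance, has
$g=m^2\sigma/\sinh(m^2\sigma)$, and $g-1$ obeys Eq.~(\ref{hyp}) with $\delta=2$,
$q=0$ and any $b<\pi/m^2$. A finite radius of convergence in $\sigma$ is the
behaviour expected for Regge-like spectra~\cite{hyper}. For QCD itself it is a
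hypothesis, which would fail if the condensates of dimension $2j$ outgrew $j!$
by more than every exponential in $j$.

We define the ultimate accuracy for data of precision $\eta$ by
\begin{equation}\label{Edef}
\cE(s_0,\eta)=\sup\Big\{|t-t'|:\ (\rho,t),(\rho',t')\mbox{ admissible},\
|\rho-\rho'|\le\eta\mbox{ on }[0,s_0]\Big\}.
\end{equation}
Two such spectra can produce the same measurement. No method can therefore
guarantee an error below $\cE/2$.

For the lower bounds we need a reference spectrum $\rho_t$. Above a threshold
$s_1$ we set
\begin{equation}\label{rhot}
\rho_t(s)=1+\int_0^V\frac{\cB(v)}{\Gamma(1-v)}
\left(\frac{\Lambda^2}s\right)^vdv,
\end{equation}
and below $s_1$ we take a polynomial of degree less than $\delta$. The remainder
$r$ is then entire in $\sigma$, as one sees from the series for the incomplete
gamma function. It is $O(|\sigma|^\delta)$ if the polynomial is fixed by
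\begin{equation}
\int_0^{s_1}\rho_t(s)\frac{s^jds}{s_1^{j+1}}=\frac1{j+1}
+\int_0^V\frac{\cB(v)(\Lambda^2/s_1)^vdv}{(j+1-v)\Gamma(1-v)},
\qquad0\le j<\delta.
\end{equation}
For $s_1\to\infty$ this spectrum tends to unity uniformly. We fix $s_1$ so that
$\rho_t\ge1/2$, and we take $C$ large enough for all $(\rho_t,t)$ to obey
Eq.~(\ref{hyp}) with $C/2$. Note that $\partial\rho_t/\partial t$ is bounded.

In the following $X\lesssim Y$ means $X\le{\rm const}\cdot Y$ for large $s_0$,
with a constant that depends neither on $s_0$ nor on the admissible pair. We
write $X\asymp Y$ if $X\lesssim Y$ and $Y\lesssim X$.

\section{Polynomial weight functions}
We first examine the usual moments. For a noninteger $\lambda>\delta$ let
$f_\lambda(s)=s^{-\lambda}$ above $s_1$. Below $s_1$ let $f_\lambda$ be a
polynomial chosen such that $\int_0^\infty s^jf_\lambda ds=0$ for all integers
$0\le j<\lambda-1$. The transform~(\ref{gdef}) of $f_\lambda$ is
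$\Gamma(1-\lambda)\sigma^\lambda$ plus an entire function that vanishes to an
order higher than $\lambda$. A small fixed multiple of $f_\lambda$, of either
sign, can thus be added to $\rho_t$ without spoiling admissibility. Direct
integration gives
\begin{equation}\label{cauchy}
\int_0^{s_0}f_\lambda(s)\frac{s^jds}{s_0^{j+1}}
=s_0^{-\lambda}\left(\frac1{j+1-\lambda}+o(1)\right),\qquad j=0,1,2,\ldots
\end{equation}
Hence the normalized $(k,l)$ moment of $f_\lambda$ is asymptotically
\begin{equation}
\frac{(k+l+1)!\,\Gamma(l+1-\lambda)}{l!\,\Gamma(k+l+2-\lambda)}\,s_0^{-\lambda}.
\end{equation}
The coefficient never vanishes, and it tends to one for large $l$. The rapid
decrease of power corrections with $l$ found in Ref.~\cite{GKP} thus relies on
the neglect of anomalous dimensions.

Combining moments does not help. Consider all polynomial weights up to a fixed
degree $m$, and choose $m+1$ different noninteger values $\lambda_i$ in
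$(\delta,\delta+\epsilon)$. The Cauchy matrix $1/(j+1-\lambda_i)$ is invertible.
By Eq.~(\ref{cauchy}), admissible combinations of the $f_{\lambda_i}$ therefore
shift the $m+1$ moments independently by any amounts up to
${\rm const}\cdot s_0^{-\delta-\epsilon}$. Replacing $\rho_t$ by $\rho_{t'}$
shifts them by $O(|t-t'|)$. We conclude that for every $\epsilon>0$ there are
admissible pairs for which all these moments coincide, although
\begin{equation}\label{res0}
|t-t'|\gtrsim(bs_0)^{-\delta-\epsilon}.
\end{equation}
The next sections show that this barrier is caused by the choice of weights.

\section{Power corrections and duality violations}
In this section the data are taken to be exact. We describe the domain on which
$g$ is under control, construct a weight function adapted to it, and then show
that its error is of the smallest possible order.

\subsection{The domain of analyticity}
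The integral~(\ref{gdef}) is analytic in the strip $|\im L|<\pi/2$. Together
with Eq.~(\ref{hyp}) this makes $g$ and $r$ analytic in
\begin{equation}
\cD=\{\re L>0\}\cup\{|\im L|<\pi/2\}.
\end{equation}
We call $\re L>0$ the OPE region and the remaining half-strip the hadronic
region. The Schwarz--Christoffel map
\begin{equation}\label{map}
L=\frac{\sqrt{1+u^2}}u-\ln\left(u+\sqrt{1+u^2}\right),\qquad
\frac{dL}{du}=-\frac{\sqrt{1+u^2}}{u^2}
\end{equation}
takes $\re u>0$ conformally onto $\cD$. Indeed, as $u$ runs from $0$ to $i$,
$L$ runs along the imaginary axis from $-i\infty$ to $-i\pi/2$. As $u$ continues
to $i\infty$, $L$ runs horizontally to $-\infty-i\pi/2$.

Expanding Eq.~(\ref{map}) at $u=0$ and $u=\infty$ one finds
\begin{equation}\label{asym}
L=\frac1u+O(1)\quad\mbox{for bounded }u,\qquad
\sigma=\frac{2b}e\,u+O(1)\quad\mbox{for all }u.
\end{equation}
In the OPE region $u$ is bounded and $|1+L|\asymp1/|u|$. In the hadronic region
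$|u|$ is bounded away from zero. Eqs.~(\ref{gpt}) and~(\ref{ddef}) then give
\begin{equation}\label{dbound}
|g_t|\lesssim(1+|u|)^V,\qquad|d_t|\lesssim|u|^2(1+|u|)^V,\qquad
d_t=\frac{u^2}{\beta_0}(1+o(1))\quad(u\to0).
\end{equation}
In view of Eq.~(\ref{asym}) the natural large parameter is
\begin{equation}
S=2bs_0/e.
\end{equation}

The hadronic region is controlled by positivity. Since $g$ is uniformly bounded
for real $0<\sigma\le b/2$, we have
\begin{equation}
|g|\le|\sigma|\int_0^\infty\rho(s)e^{-s\re\sigma}ds
\lesssim|\sigma|\left(\frac1b+\frac1{\re\sigma}\right).
\end{equation}
On the edges of the half-strip both $\re\sigma$ and $\re u$ vanish. In the
half-strip the derivative $du/d\sigma=u^2/(\sigma\sqrt{1+u^2})$ is bounded,
except at the corners $\sigma=\pm ib$ where it behaves as
$|\sigma\mp ib|^{-1/3}$. Hence $\re u\lesssim(\re\sigma)^{2/3}$ for small
$\re\sigma$, and therefore
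\begin{equation}\label{had}
|r|\lesssim S^2|u|^{V+1}\qquad\mbox{in the hadronic region for }\re u\ge1/S.
\end{equation}
This is all we need to know about duality violations.

\subsection{The optimal weight function}
We fix an integer $n\ge q+V+4$ and introduce
\begin{equation}
u_0=\sqrt{\delta/S},\qquad T=\sqrt{\delta S},\qquad
h(z)=\left(\frac{4z}{(1+z)^2}\right)^n.
\end{equation}
For $\re z\ge0$ one has $|h(z)|\le4^n\min(|z|^n,|z|^{-n})$. The weight function
is
\begin{equation}\label{weight}
w(s)=\frac1{2\pi i}\int_{\re\sigma=2b}\sigma e^{-\sigma s}K(u)\,du,\qquad
K(u)=\frac{h(u/u_0)}u\,e^{Su+\delta/u}.
\end{equation}
It is real and continuous. At fixed $s_0$ the factor $e^{Su-s_0\sigma}$ is
bounded by Eq.~(\ref{asym}). For $s\ge s_0$ the contour can thus be closed to
the right, which gives $w(s)=0$. The moment therefore involves only the measured
part of the spectrum. Interchanging the absolutely convergent integrals and
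moving the contour, we obtain
\begin{equation}\label{moment}
{\cal M}=\int_0^{s_0}w(s)\rho(s)\,ds=\frac1{2\pi i}\int_{\re u=1/S}K(u)\,g\,du.
\end{equation}
The theoretical prediction ${\cal M}(t)$ is the last integral with $g$ replaced
by $g_t$.

The difference ${\cal M}-{\cal M}(t)$ is the integral of $Kr$. On the contour we
have $|e^{Su}|=e$. In the OPE region Eqs.~(\ref{hyp}) and~(\ref{asym}) give
$|re^{\delta/u}|\lesssim|u|^{-q}$, so this region contributes at most a constant
times
\begin{equation}
\int|h(u/u_0)|\,|u|^{-q-1}|du|\lesssim u_0^{-q}.
\end{equation}
In the hadronic region $e^{\delta/u}$ is bounded, and Eq.~(\ref{had}) gives a
contribution $\lesssim S^2u_0^n\lesssim1$. Thus
\begin{equation}\label{err1}
|{\cal M}-{\cal M}(t)|\lesssim S^{q/2}.
\end{equation}

The sensitivity ${\cal M}'(t)$ is the integral of $Kd_t$. We move the contour to
the imaginary axis for $|u|\ge u_0$ and to the semicircle $u=u_0e^{i\varphi}$ in
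between. On the axis the exponential has modulus one, so by Eq.~(\ref{dbound})
this part is $O(u_0^2)$. On the semicircle $Su+\delta/u=2T\cos\varphi$.
Laplace's method gives, uniformly in $t$,
\begin{equation}\label{sens1}
{\cal M}'(t)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}
\frac{e^{2T\cos\varphi}\,d_t\,d\varphi}{\cos^{2n}(\varphi/2)}+O(u_0^2)
=\frac{u_0^2\,e^{2T}}{\beta_0\sqrt{4\pi T}}\,(1+o(1)).
\end{equation}
Dividing Eq.~(\ref{err1}) by Eq.~(\ref{sens1}), we see that this single moment
determines $t$ with an error
\begin{equation}\label{up1}
|t-t'|\lesssim S^{(2q+5)/4}e^{-2T}.
\end{equation}

\subsection{Spectra that cannot be distinguished}\label{sec:pair}
All lower bounds of this paper use the following construction. Let $G(u)$ be
analytic and bounded for $\re u>0$, real for real $u$, and $O(|u|^{-n})$ at
infinity. With $D=g_{t'}-g_t$ define
\begin{equation}\label{fdef}
f(s)=\frac1{2\pi i}\int_{\re\sigma={\rm const}>0}GD\,e^{\sigma s}
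\frac{d\sigma}\sigma.
\end{equation}
By Eq.~(\ref{dbound}) we have $|D|\lesssim|t-t'||u|^2(1+|u|)^V$. The integral
therefore converges absolutely, and the transform~(\ref{gdef}) of $f$ is $GD$.
If $r$ is the remainder of $(\rho_t,t)$, the remainder of $(\rho_t+f,t')$ is
\begin{equation}\label{rprime}
r'=r-(1-G)D.
\end{equation}
Moving the contour in Eq.~(\ref{fdef}) to the imaginary $\sigma$ axis gives
\begin{equation}\label{fsup}
\sup_s|f(s)|\le\frac1{2\pi}\int_{\im L=\pm\pi/2}|GD|\,|dL|.
\end{equation}
The new pair is admissible if $(1-G)D$ obeys Eq.~(\ref{hyp}) with $C/2$ and the
right hand side of Eq.~(\ref{fsup}) is at most $1/2$.

In the present case we take
\begin{equation}\label{Gdef}
G(u)=\frac1Z\int_u^\infty e^{-Sy-\delta/y}h(y/u_0)\frac{dy}y,\qquad
Z=\int_{-\infty}^\infty\frac{e^{-2T\cosh\tau}d\tau}{\cosh^{2n}(\tau/2)}
\asymp\frac{e^{-2T}}{\sqrt T},
\end{equation}
so that $G(0)=1$. Integrating along the ray through $u$, outwards for $G$ and
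inwards for $1-G$, we find
\begin{equation}\label{Gray}
|G|\lesssim\frac{e^{-S\re u}}Z\min\left(1,|u_0/u|^n\right),\qquad
|1-G|\lesssim\frac{e^{-\delta\re(1/u)}}Z\min\left(1,|u/u_0|^n\right).
\end{equation}
By the first bound the contour in Eq.~(\ref{fdef}) can be closed to the right
for $s\le s_0$. Hence $f=0$ on $[0,s_0]$.

On the imaginary axis the estimates can be improved. For $y=\pm iu_0e^\tau$ the
exponential in Eq.~(\ref{Gdef}) is $e^{\mp2iT\sinh\tau}$, while $h$ and
$dh/d\tau$ are $O(e^{-n|\tau|})$. One integration by parts gains a factor $1/T$.
With $N=1/(TZ)$ we thus have, for imaginary $u$,
\begin{equation}\label{Gaxis}
|G|\lesssim N|u_0/u|^n\quad(|u|\ge u_0),\qquad
|1-G|\lesssim N|u/u_0|^n\quad(|u|\le u_0).
\end{equation}
Now consider the function $(1-G)\,e^{\delta/u}\,(u/(1+u))^{q+2}$. It is bounded
in the half-plane by Eq.~(\ref{Gray}), and its boundary values are
$\lesssim Nu_0^{q+2}$ by Eq.~(\ref{Gaxis}). The maximum principle extends this
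bound to the interior. If we choose $|t-t'|=c/(Nu_0^{q+2})$, it follows that
\begin{equation}\label{small}
|(1-G)D|\lesssim c\,|1+L|^qe^{-\delta\re L}\qquad\mbox{for }\re L>0.
\end{equation}

It remains to check positivity. On the part $\re L>0$ of the contour in
Eq.~(\ref{fsup}) we use $|GD|\le|D|+|(1-G)D|$ together with Eq.~(\ref{small}).
On the part $\re L<0$, Eq.~(\ref{Gaxis}) gives $|GD|\lesssim c/|u|$. Both parts
are integrable, so $\sup|f|\lesssim c$. For a small fixed $c$ the pair
$(\rho_t+f,t')$ is therefore admissible.

The difference $|t-t'|$ just constructed has the same order as the
bound~(\ref{up1}). We have thus proved that
\begin{equation}\label{res1}
\cE(s_0,0)\asymp(bs_0)^{(2q+5)/4}\exp\left(-2\sqrt{\Delta\,bs_0/e}\right),
\end{equation}
and that the weight function~(\ref{weight}) is optimal among all methods up to a
constant factor. In contrast to Eq.~(\ref{res0}), the error falls faster than
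every power of $s_0$.

\section{Truncation of the perturbation series}
So far $g_t$ was known up to power corrections. If it is known only through
order $\alpha_s^{p-1}$ with $p>2$, we replace Eq.~(\ref{hyp}) by
\begin{equation}\label{hyp2}
|r|\le C\left(|1+L|^{-p}+|1+L|^qe^{-\delta\re L}\right)\qquad
\mbox{for }\re L>0.
\end{equation}
The half-plane is a disc in the one-loop coupling that touches the origin. The
new term is thus a single remainder estimate of the kind used in the
Nevanlinna--Sokal criterion for Borel summability~\cite{Sokal}. We denote the
accuracy~(\ref{Edef}) for this larger class by $\cE_p$. For an ordinary moment
the truncation error is of order $\ln^{-p}(bs_0)$ and the sensitivity is of
order $\ln^{-2}(bs_0)$. The error of $t$ is then of order $\ln^{2-p}(bs_0)$.

We use Eq.~(\ref{weight}) with the kernel
\begin{equation}\label{K2}
K(u)=\frac{e^{Su}}{u\,(Su)^n},\qquad n\ge V+1+3(p+q+2).
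\end{equation}
Eqs.~(\ref{had}) and~(\ref{moment}) remain valid. With $z=Su$,
Eq.~(\ref{dbound}) and dominated convergence give
\begin{equation}
S^2{\cal M}'(t)\to\frac1{2\pi i\beta_0}\int_{\re z=1}e^zz^{1-n}dz
=\frac1{\beta_0(n-2)!}.
\end{equation}
To estimate the remainder we split the line $\re z=1$ at $|z|=S^{1/3}$. On the
inner part $\re(1/u)=S/|z|^2\ge S^{1/3}$. The power corrections are negligible
there, so $|r|\lesssim|z/S|^p$ and the contribution is $O(S^{-p})$. On the outer
part Eqs.~(\ref{had}) and~(\ref{hyp2}) give $|r|\lesssim S^{q+2}|z|^{V+1}$. Its
contribution is $\lesssim S^{q+2-(n-V-1)/3}\le S^{-p}$. The moment therefore
determines $t$ up to $O(S^{2-p})$.

For the converse we use the construction of Sec.~\ref{sec:pair} with
\begin{equation}
G(u)=\int_{Su}^\infty e^{-z}h(z)\frac{dz}z\Bigg/
\int_0^\infty e^{-z}h(z)\frac{dz}z.
\end{equation}
As in Eq.~(\ref{Gray}) we have $|G|\lesssim e^{-S\re u}\min(1,|Su|^{-n})$. Hence
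$f=0$ on $[0,s_0]$, and $\sup|f|\lesssim|t-t'|$ by Eq.~(\ref{fsup}). Moreover,
$|1-G|\lesssim\min(1,|Su|^n)\le|Su|^{p-2}$, so in the OPE region
\begin{equation}
|(1-G)D|\lesssim|t-t'|\,S^{p-2}\,|1+L|^{-p}.
\end{equation}
This is compatible with Eq.~(\ref{hyp2}) for $|t-t'|=cS^{2-p}$ with small fixed
$c$. We conclude that
\begin{equation}\label{res2}
\cE_p(s_0,0)\asymp(bs_0)^{2-p}.
\end{equation}
The optimal weight thus replaces $\ln(bs_0)$ by $bs_0$ in the truncation error.
For the known orders of the Adler function, $p=5$, the accuracy is
$(bs_0)^{-3}$.

\section{Data of finite precision}
We return to Eq.~(\ref{hyp}) and take up the balance between theoretical and
experimental errors. The precision of the data is written as
$\eta=(bs_0)^{-\alpha}$ with $\alpha>0$. We first assume $\alpha>\pi\delta/2$
and define
\begin{equation}\label{Phi}
x_0=\sqrt{\frac{2\alpha}{\pi\delta}}>1,\qquad
\Phi(x)=\delta\left(x_0^2\arcsin\frac1x+\sqrt{x^2-1}\right),\qquad
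\theta=\Phi(x_0).
\end{equation}
The function $\Phi$ is analytic in the half-plane $\re x>0$ cut along $(0,1]$,
and it is real for $x>1$. Its real part $U$ vanishes on the imaginary axis, and
$U-\delta\re x$ is bounded. On the cut one has
\begin{equation}\label{psi}
\Phi(x\pm i0)=\alpha\mp i\psi(x),\qquad
\psi(x)=\delta\left(x_0^2\,{\rm arcosh}\frac1x-\sqrt{1-x^2}\right).
\end{equation}
On the semicircle $x=x_0e^{i\varphi}$ one finds
\begin{equation}\label{circle}
\frac{d\Phi}{d\varphi}=-\frac{2\delta x_0\sin\varphi}{\sqrt{1-x^{-2}}}.
\end{equation}
The square root has a positive real part. Therefore $U$ attains its maximum
$\theta$ on the semicircle only at $\varphi=0$, which is a nondegenerate saddle
point of $\Phi$.

\subsection{An oscillating superposition of Borel sum rules}
We set $\ell=\ln(bs_0)-2\ln\ln(bs_0)$ and $L=\ell x$, so that
$\sigma=be^{-\ell x}$. For $0\le s\le s_0$ the weight function is
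\begin{equation}\label{weight3}
w(s)=J[\sigma e^{-\sigma s}],\qquad
J[F]=\frac1\pi\int_0^1F\,\frac{\sin(\ell\psi(x))}{(1+x)^n}\,dx,
\end{equation}
with $n$ as in Sec.~4. Since $\int|w|\,ds\le1$, the experimental error of the
moment is at most $\eta$. For $0\le x\le1$ we have $\sigma s_0\ge\ln^2(bs_0)$.
Positivity then bounds the unmeasured tail,
\begin{equation}
\sigma\int_{s_0}^\infty\rho(s)e^{-\sigma s}ds
\le2e^{-\sigma s_0/2}\,g(\sigma/2)\lesssim e^{-\ln^2(bs_0)/2}.
\end{equation}
The moment therefore equals $J[g]$ up to a term smaller than every power of
$1/s_0$.

By Eq.~(\ref{psi}), for analytic $F$ we can write
\begin{equation}\label{loop}
J[F]=\frac{e^{-\alpha\ell}}{2\pi i}\oint F\,
\frac{e^{\ell\Phi(x)}}{(1+x)^n}\,dx,
\end{equation}
where the loop starts and ends at $x=0$ and encircles the cut anticlockwise. For
$F=r$ the growth of $e^{\ell\Phi}$ is compensated by Eq.~(\ref{hyp}), and the
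integrand is $O(|x|^{q-n})$ at infinity. The loop can then be opened up until it
runs along the imaginary axis, where $|e^{\ell\Phi}|=1$. This gives
\begin{equation}
|J[r]|\lesssim\ell^qe^{-\alpha\ell}.
\end{equation}
For $F=d_t$ we deform the loop to the semicircle $|x|=x_0$ and its diameter. The
diameter contributes $O(1)$ to the integral. On the semicircle
$d_t=(1+o(1))/(\beta_0\ell^2x^2)$, and Eq.~(\ref{circle}) allows us to use
Laplace's method. The result is positive and of size
\begin{equation}
J[d_t]\asymp\ell^{-5/2}e^{(\theta-\alpha)\ell}.
\end{equation}
For data of any precision $\eta$, the moment thus determines $t$ with an error
\begin{equation}\label{up3}
|t-t'|\le(bs_0)^{o(1)}\left(\eta\,(bs_0)^{\alpha-\theta}+(bs_0)^{-\theta}\right).
\end{equation}

For $\eta=(bs_0)^{-\alpha}$ the two terms are equal. In the limit $x_0\to1$ both
$\alpha$ and $\theta$ tend to $\pi\delta/2$. For less precise data,
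$\eta\ge(bs_0)^{-\pi\delta/2}$, we therefore use the weight with $x_0$ close to
one. Eq.~(\ref{up3}) then gives an error $\lesssim\eta\,(bs_0)^\epsilon$ for any
$\epsilon>0$.

\subsection{Optimality of the exponent}
The spectra $\rho_t$ themselves show that $\cE\gtrsim\eta$. This settles the
case $\alpha\le\pi\delta/2$. For $\alpha>\pi\delta/2$ we use
Sec.~\ref{sec:pair} once more, now with $\ell=\ln(bs_0)$.

The function $U$ is continuous across the cut, and its normal derivative on
either side is $\psi'<0$. Hence
\begin{equation}\label{pot}
U(x)=\delta\re x+\frac1\pi\int_0^1\ln\left|\frac{x+\xi}{x-\xi}\right|
|\psi'(\xi)|\,d\xi,
\end{equation}
because the difference of the two sides is bounded and harmonic and vanishes on
the imaginary axis. Fix a small $\epsilon>0$. Since $|\psi'|\lesssim1/\xi$ near
$\xi=0$, we can choose $\epsilon'>0$ such that the range $\xi<\epsilon'$
contributes less than $\epsilon$ to Eq.~(\ref{pot}) for $\re x\ge\epsilon$. Let
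$\xi_j$ be the zeros of $\sin(\ell\psi)$ in $[\epsilon',1]$, and put
\begin{equation}
P(x)=e^{-\delta\ell x}\prod_j\frac{x-\xi_j}{x+\xi_j},\qquad
H(x)=\int_1^xP(x')\,dx',\qquad A=H(+\infty).
\end{equation}
Each factor of the product has modulus at most one for $\re x\ge0$. Thus
\begin{equation}\label{Hbound}
|H|\lesssim1,\qquad|A-H(x)|\lesssim e^{-\delta\ell\re x}.
\end{equation}

The measure with mass $1/\ell$ at each $\xi_j$ converges weakly to
$|\psi'|\,d\xi/\pi$ on $[\epsilon',1]$. We cut off the nonnegative logarithm in
Eq.~(\ref{pot}) at a large constant, which makes it continuous, and pass to the
limit. This gives $|P|\le e^{-\ell(U-2\epsilon)}$ for large $\ell$, uniformly on
compact subsets of $\re x\ge\epsilon$. Near $x_0$ no cutoff is needed, and we
also get $|P|\ge e^{-\ell(U+\epsilon)}$. Since $P>0$ for $x>1$ and $U=\alpha$ on
the cut, it follows that
\begin{equation}\label{AH}
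A\ge e^{-(\theta+2\epsilon)\ell},\qquad
|H(x)|\lesssim e^{-(\alpha-\epsilon_1)\ell}\quad
\mbox{within $O(1/\ell)$ of }[\epsilon,1+\epsilon],\quad\re x\ge\epsilon.
\end{equation}
Here $\epsilon_1=3\epsilon+\max_{[1,1+\epsilon]}(\alpha-U)$ tends to zero with
$\epsilon$.

Let $\chi(u)$ be the function~(\ref{Gdef}) taken at $S=1$. By Eq.~(\ref{Gray})
it obeys $|\chi|\lesssim\min(1,|u|^{-n})$ and
$|1-\chi|\lesssim e^{-\delta\re(1/u)}$. We choose
\begin{equation}
G(u)=\frac{\chi(u)}A\,H\left(\epsilon+\frac1{\ell u}\right),\qquad
|t-t'|=cA,\qquad c=e^{-(\epsilon_1+\epsilon)\ell}.
\end{equation}
Writing $1-G=(1-\chi)+\chi(A-H)/A$ and using Eq.~(\ref{Hbound}), we find
$|(1-G)D|\lesssim c\,e^{-\delta\re L}$ in the OPE region. Eq.~(\ref{fsup}) gives
$\sup|f|\lesssim c$. Since $c\to0$, the pair $(\rho_t+f,t')$ is admissible.

For $s\le s_0$ we evaluate Eq.~(\ref{fdef}) on the line $\re\sigma=1/s_0$. There
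$|e^{\sigma s}|\le e$, $\re L\le\ell$ and $|\im L|<\pi/2$. By Eq.~(\ref{asym}),
$1/u$ stays within a bounded distance of $[0,\ell]$, so Eq.~(\ref{AH}) applies.
We obtain
\begin{equation}
|f(s)|\lesssim\ell\,c\,e^{-(\alpha-\epsilon_1)\ell}
=\ell\,e^{-\epsilon\ell}\,\eta.
\end{equation}
For large $s_0$ the two spectra therefore differ by less than $\eta$ on
$[0,s_0]$, while $|t-t'|\ge e^{-(\theta+\epsilon_1+3\epsilon)\ell}$.

Letting $\epsilon\to0$ and combining this with Eq.~(\ref{up3}), we arrive at
\begin{equation}\label{res3}
\cE\big(s_0,(bs_0)^{-\alpha}\big)=(bs_0)^{-\theta(\alpha)+o(1)}
\end{equation}
with
\begin{equation}
\theta(\alpha)=\begin{cases}
\alpha,&\alpha\le\pi\delta/2,\\[6pt]
\dfrac{2\alpha}\pi\arcsin\sqrt{\dfrac{\pi\delta}{2\alpha}}
+\sqrt{\dfrac{2\alpha\delta}\pi-\delta^2},\qquad&\alpha>\pi\delta/2.
\end{cases}
\end{equation}
This exponent is increasing in $\alpha$. It exceeds the limit $\delta$ of
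Eq.~(\ref{res0}) for every $\alpha>\delta$, and it grows as
$2\sqrt{2\alpha\delta/\pi}$ for large $\alpha$. For the gluon condensate, a fixed
set of polynomial moments gains nothing in the exponent once the precision
reaches $s_0^{-2}$. The weights~(\ref{weight3}) keep the exponent of the data
down to $s_0^{-\pi}$ and continue to gain beyond that point.

\section{Conclusion}
We have determined the ultimate accuracy of spectral moments on a finite
interval for an OPE with unknown condensates and anomalous dimensions. Fixed
polynomial weights, including the direct moments favoured in Ref.~\cite{GKP},
are limited by the lowest operator dimension. The weight~(\ref{weight}) removes
this limit and reaches the root-exponential accuracy of Eq.~(\ref{res1}). It
needs only positivity to control duality violations, so it also applies to
narrow resonances. The kernel~(\ref{K2}) turns the perturbative truncation error
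into a power of $1/s_0$. Eq.~(\ref{res3}) gives the optimal balance between
nonperturbative and experimental errors at the level of exponents. It also shows
that the full gain of Eq.~(\ref{res1}) requires data more precise than any power
of $1/s_0$.

Two restrictions should be kept in mind. First, the results rest on
Eq.~(\ref{hyp}) or Eq.~(\ref{hyp2}), and the lower bounds apply to analyses that
use no further theoretical input. Additional knowledge of the Wilson
coefficients would shrink the admissible class. Second, the results are
asymptotic in $bs_0$. We have not evaluated the constants, and the size of the
gain at $s_0=M_\tau^2$ has to be established by an analysis of the data.

\end{document}
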